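\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\HH}{\mathrm H}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Stab}{Stab}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{pr}[equation]{Proposition}
\newtheorem{lm}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{question}[equation]{Question}

\title[Formality for rigid-analytic threefolds]{Formality for rigid-analytic threefolds\\ with projective reduction}
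\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Petrov and Zavyalov deduced the formality of a smooth proper $p$-adic rigid-analytic space from the weight-monodromy conjecture, and asked whether projective reduction suffices. We show that in the middle degree the conjecture can be replaced by a one-sided condition on products and Massey products, and that some condition in this degree is necessary. We use this to prove formality, unconditionally and at every prime, for all threefolds with projective reduction, except possibly those whose Albanese map is a fibration over a curve in surfaces of algebraic dimension zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a finite extension of $\Q_p$ and let $\ell$ be a prime, with $\ell=p$ allowed. For a proper rigid-analytic space $X$ over $K$, write $\RG(X)$ for the $E_\infty$-algebra $\RG_{\textup{\'et}}(X_{\C_p},\Q_\ell)$ and $\HH^n(X)$ for its cohomology. Compact K\"ahler manifolds are formal \cite{DGMS}, and Petrov and Zavyalov found the following rigid-analytic counterpart.

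\begin{thm}[{\cite[Theorem 1.2]{PZ}}]\label{thm:PZ}
If $X$ is smooth and proper, and every $\HH^n(X)$ satisfies the weight-monodromy conjecture, then $\RG(X)$ is formal.
\end{thm}

One says that $X$ has \emph{projective reduction} if it has a formal model with projective special fiber \cite{Li}. Question 1.5 of \cite{PZ} asks whether this substitute for the K\"ahler condition implies formality. Theorem~\ref{thm:PZ} reduces the question to a conjecture of Hansen and Zavyalov \cite[Conjecture 1.4.7]{HZ}. As far as we know, that conjecture is open even for $\HH^3$ of a projective threefold. Our main result answers the question, without assuming any conjecture, for all threefolds outside one class.

\begin{thm}[Section~\ref{sec:three}]\label{thm:main}
Let $X$ be a smooth proper geometrically connected rigid-analytic threefold over $K$ with projective reduction. Suppose that one of the following holds:
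\begin{enumerate}
\item the image of the Albanese map of $X$ is not a curve;
\item the image is a curve, and uncountably many smooth fibers of the Stein factorization $X\to C$ carry a non-constant meromorphic function.
\end{enumerate}
Then $\RG(X)$ is formal for every prime $\ell$, and $\RG_{\dR}(X/K)$ is formal.
\end{thm}

In particular, the theorem covers every threefold with projective reduction whose algebraic dimension is different from $1$. It rests on a strengthening of Theorem~\ref{thm:PZ} which holds in all dimensions. Let $D^n(X)\subset\HH^n(X)$ be the space of classes represented by decomposable cocycles in the minimal model of $\RG(X)$. Informally, it is the span of all products and Massey products of classes of positive degree.

\begin{thm}[Theorem~\ref{thm:crit}]\label{thm:crit-intro}
Let $X$ be smooth, proper and geometrically connected, of dimension $d\geq2$. Suppose that
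\begin{enumerate}
\item $\HH^n(X)$ satisfies the weight-monodromy conjecture for $n<d$;
\item the Frobenius eigenvalues on $D^d(X)$ are Weil numbers, and for each $j>0$ the $j$-th power of the monodromy operator is injective on the part of $D^d(X)$ of Frobenius weight $d+j$.
\end{enumerate}
Then $\RG(X)$ is formal. If $\ell=p$, so is $\RG_{\dR}(X/K)$.
\end{thm}

The conjecture for $\HH^d(X)$ implies (2), so this contains Theorem~\ref{thm:PZ}. Condition (2) cannot be omitted, and neither can projective reduction in Theorem~\ref{thm:main}:

\begin{thm}[Proposition~\ref{pr:example}]
There is a smooth proper threefold over $\Q_p$, fibered in projective surfaces over an elliptic curve, which for every $\ell$ satisfies the weight-monodromy conjecture in all degrees $n\neq3$ and is not formal.
\end{thm}

The geometric part of the proof also gives an unconditional result in every dimension. Recall that an \emph{abeloid} is a connected smooth proper rigid-analytic group.

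\begin{thm}[Corollary~\ref{cor:finite}]
If a smooth space $X$ has a finite morphism to the product of an abeloid and a projective space, then $\RG(X)$ is formal for every $\ell$.
\end{thm}

We do not settle \cite[Question 1.5]{PZ} in general. In dimension three, what remains is the following.

\begin{question}
Let $X$ be a smooth threefold with projective reduction whose Albanese map is a fibration over a curve, with very general fiber of algebraic dimension zero. Is $\RG(X)$ formal?
\end{question}

In K\"ahler geometry such fibers are blow-ups of K3 surfaces or tori with constant moduli \cite{Fu,Ca}. We have not been able to prove the rigid-analytic analog of this isotriviality.

\subsection*{Idea of the proof}
As in \cite{PZ}, formality comes from the canonical splitting of the weight filtration of a mixed Weil--Deligne representation \cite{BL}. We put a mixed structure only on the part of a Sullivan model generated in degrees $<d$, following the pattern of Morgan's construction in Hodge theory \cite{Mor}. This part sees $\HH^d(X)$ only through $D^d(X)$. Poincar\'e duality then extends the grading to the whole model, by an argument of Fern\'andez and Mu\~noz \cite{FM}.

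The hypotheses of Theorem~\ref{thm:crit-intro} hold for projective threefolds. By analogs of theorems of Ueno and Kawamata \cite{Ue1,Ka}, they also hold for threefolds with projective reduction that are generically finite over the product of an abeloid and a projective space. In the remaining cases with $\HH^1(X)\neq0$, the threefold $X$ is, up to modification, fibered in projective varieties, although the fibration need not be projective. Using Hilbert spaces as Fujiki does in the K\"ahler case \cite{Fu}, we compare $X$ with a projective family having the same fibers. The comparison is a correspondence weighted by a K\"ahler class, which we construct from the special fiber. It transports $D^3$, and its error term is controlled by $\HH^1$ of surfaces.

\subsection*{Conventions}
A \emph{variety} is a proper, reduced, geometrically irreducible rigid-analytic space. Points are $\overline K$-points, and ``closed'', ``dense'' and ``general'' refer to the Zariski topology. We replace $K$ by finite extensions without comment. A \emph{modification} is a bimeromorphic morphism of varieties, and ``generically finite'' means generically finite onto the image. We freely use GAGA, Stein factorization, generic smoothness, and resolution of singularities by blow-ups \cite{Te}. By Baire's theorem, a variety is not a countable union of proper closed subsets.

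We use the following properties of cohomology, which hold for all $\ell$. For a smooth variety $X$, the groups $\HH^n(X)$ are finite-dimensional, and they are de Rham if $\ell=p$ \cite{Hu,Sch}. Proper direct images commute with restriction to closed subspaces \cite{Hu,BH}. The direct images of $\Z/\ell^m$ under a smooth proper morphism are local systems and satisfy Poincar\'e duality, with traces that are compatible with composition and take the value $1$ on the class of a point \cite{Hu,LRZ}.

Formality over a field of characteristic zero can be tested after a field extension; see \cite[Remark 3.7]{MSZ}. By \cite[Lemma 5.2]{PZ}, $\RG_\dR(X/K)$ is formal exactly when $\RG(X)$ is formal for $\ell=p$. We therefore only discuss $\RG(X)$.

\section{Recollections on formality}

We represent $E_\infty$-algebras over a field $k$ of characteristic zero by commutative differential graded algebras (cdgas) $(\cA,\partial)$, always with $\HH^0(\cA)=k$. A \emph{Sullivan algebra} is obtained from $k$ by successively adjoining free generators of positive degree, each with differential in the algebra already built. A map from a Sullivan algebra lifts, up to homotopy, along any quasi-isomorphism. Each $\cA$ has a \emph{minimal model}, that is, a quasi-isomorphism from a Sullivan algebra with decomposable differential. The subalgebra generated in degree $1$ is the \emph{$1$-minimal model}. It is unchanged by maps that are bijective on $\HH^1$ and injective on $\HH^2$. See \cite{Su} for these facts.

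Let $D^n(\cA)\subset\HH^n(\cA)$ consist of the classes of decomposable cocycles of the minimal model. This subspace is functorial and commutes with field extensions. It contains the image of $\HH^n(M)$ for every map $M\to\cA$ from a Sullivan algebra generated in degrees $<n$. If $\cA$ is formal, it is spanned by products of classes of positive degree.

\begin{lm}\label{lm:D3}
Let $\cA\leftarrow\mathcal B\to\cA'$ be maps of cdgas, the first being bijective on $\HH^1$ and injective on $\HH^2$. Then every map $\cA\to\cA'$ in the derived category of $\mathcal B$-modules sends $D^3(\cA)$ into $D^3(\cA')$.
\end{lm}

\begin{proof}
Let $M_1$ be the $1$-minimal model of $\mathcal B$, and hence of $\cA$. For an $M_1$-module $P$, put
\[
\Delta(P)=\ker\bigl(\HH^3(P)\to\HH^3(P\otimes^{\mathrm L}_{M_1}k)\bigr).
\]
This is functorial in $P$. Let $M$ and $M'$ be the minimal models of $\cA$ and $\cA'$. The quotient $M/(M^1)$ consists in degree $3$ of the indecomposables of $M$, and its differential vanishes in degree $2$. Thus $D^3(\cA)$ is the kernel of $\HH^3(M)\to\HH^3(M/(M^1))$, and likewise for $\cA'$. Since $M/(M^1)=M\otimes^{\mathrm L}_{M_1}k$, we have $\Delta(\cA)=D^3(\cA)$. Since $M'\to M'/(M'^1)$ factors through $M'\otimes^{\mathrm L}_{M_1}k$, we have $\Delta(\cA')\subset D^3(\cA')$.
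\end{proof}

The next lemma is a graded version of \cite[Theorem 3.1]{FM}. We include the proof, which the grading makes short.

\begin{lm}\label{lm:FM}
Suppose that $\HH^*(\cA)$ is finite-dimensional and satisfies Poincar\'e duality in dimension $2d\geq4$. Let $M=\bigoplus_{w\in\Z}M(w)$ be a Sullivan algebra with a multiplicative grading by subcomplexes, called the weight. Let $\rho\colon M\to\cA$ be a map such that $\HH^n(\rho)$ is bijective for $n<d$, injective for $n=d$, and
\begin{equation}\label{eq:graded}
\HH^n(\rho)\text{ vanishes on }\HH^n(M(w))\text{ whenever }w\neq n.
\end{equation}
Then $\cA$ is formal.
\end{lm}

\begin{proof}
For each $n\geq d$, adjoin closed generators of degree and weight $n$, mapping to a basis of a complement of the image of $\HH^n(\rho)$. Condition \eqref{eq:graded} persists. Now $\HH^*(\rho)$ is surjective, and bijective in degrees $\leq d$. We show that classes in its kernel can be killed while keeping these properties.

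Let $z$ be a cocycle of degree $n+1$ and weight $w$ with $0\neq[z]\in\ker\HH^{n+1}(\rho)$, so that $n\geq d$. Adjoin $x$ of degree $n$ and weight $w$ with $\partial x=z$, and extend $\rho$ to the resulting algebra $M'$. Cohomology in degrees $\leq n$ does not change.

A cocycle of degree $2d$ in $M'$ has the form $a+bx+cx^2$, where $a,b\in M$, and the scalar $c$ occurs only if $n=d$ is even. The coefficient of $x$ in its differential is $\partial b+2cz$, so $c=0$ and $\partial b=0$. We obtain a map
\[
\beta\colon\HH^{2d}(M')\to\HH^{2d-n}(M)=\HH^{2d-n}(\cA),\qquad[a+bx]\mapsto[b],
\]
whose kernel is the image of $\HH^{2d}(M)$ and whose target has weight $2d-n$. Hence \eqref{eq:graded} can fail in degree $2d$ only in the weight $u=2d-n+w$, and only if $u\neq2d$. In that case the functional $\int\rho$ on $\HH^{2d}(M'(u))$ factors through $\beta$. By duality it equals $\int\rho(b)y$ for some cocycle $y\in\cA^n$. Replacing $\rho(x)$ by $\rho(x)-y$ gives \eqref{eq:graded} in degree $2d$. It follows in every degree $m$ with $d<m<2d$, by pairing with $\HH^{2d-m}(M')=\HH^{2d-m}(\cA)$.

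Kill in turn the members of a homogeneous basis of the kernel, skipping those that have already died, and repeat this countably many times. In the union, $\rho$ is a quasi-isomorphism and $M(w)$ has cohomology only in degree $w$. Then $M\leftarrow\bigoplus_w\tau^{\leq w}M(w)\to\HH^*(M)$ are quasi-isomorphisms of cdgas.
\end{proof}

For $d=3$ and $\HH^1(\cA)=0$, one can take $M=\operatorname{Sym}\HH^2(\cA)$, with weight equal to degree. This recovers a classical fact.

\begin{cor}\label{cor:b1}
If $X$ is a smooth variety of dimension $3$ with $\HH^1(X)=0$, then $\RG(X)$ is formal.
\end{cor}

\section{Example}

Jordan blocks of monodromy obstruct the formality of mapping tori \cite{PS}. We arrange for them to affect the weights only in the middle degree.

\begin{construction}
Let $S$ be a rational elliptic surface over $\Q_p$, obtained by blowing up nine rational base points of a pencil of cubics, which has a section of infinite order. Let $g$ be the translation by this section. It fixes the fiber class $F$, and the lattice $F^\perp/F$ is definite. After replacing $g$ by a power, we may thus assume that it acts unipotently on $\HH^2(S)=\Q_\ell(-1)^{10}$. The action is not trivial, because $g$ moves a $(-1)$-curve. Put
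\[
X=(S\times\Gm)^{\mathrm{an}}/\Z,\qquad1\cdot(s,z)=(gs,pz).
\]
This is an $S$-bundle over the Tate curve $E=\Gm^{\mathrm{an}}/p^\Z$, so it is smooth and proper.
\end{construction}

\begin{pr}\label{pr:example}
For every $\ell$, the weight-monodromy conjecture holds for $\HH^n(X)$ when $n\neq3$, and $\RG(X)$ is not formal.
\end{pr}

\begin{proof}
Let $P$ be the $\ell$-adic cohomology algebra of the algebraic variety $S\times\Gm$. Huber's comparison theorem \cite[Theorem 3.8.1]{Hu} gives $\RG(X)\simeq\RG(\Z,P)$, as in \cite[\S3]{PZ}. So there are exact sequences
\[
0\to\HH^{n-1}(P)_g\to\HH^n(X)\to\HH^n(P)^g\to0.
\]
They show that $\HH^1(X)=\HH^1(E)$ and that $\HH^2(X)$ is a successive extension of copies of $\Q_\ell(-1)$. Together with duality, this proves the first assertion.

Write $\RG(\Z,\Q_\ell)=\bigwedge(a)$ with $a$ of degree $1$. Since $g$ is unipotent, $\RG(X)\otimes^{\mathrm L}_{\bigwedge(a)}\Q_\ell\simeq P$ has finite-dimensional cohomology. If $\RG(X)$ were formal, the same would hold with $\HH^*(X)$ in place of $\RG(X)$. Then $\HH^*(X)$ would be a free $\bigwedge(a)$-module, and every class killed by $a$ would be a multiple of $a$. But multiplication by $a$ on $\HH^2(X)$ is, up to sign, the composite
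\[
\HH^2(X)\twoheadrightarrow\HH^2(S)^g\to\HH^2(S)_g\hookrightarrow\HH^3(X).
\]
A lift of a non-zero element of $\ker(g-1)\cap\operatorname{im}(g-1)$ is killed by $a$. It is not a multiple of $a$, because its image in $\HH^2(P)$ is non-zero.
\end{proof}

\section{Formality from weights below the middle degree}

\subsection{Weights and monodromy}
Let $\Omega$ be an algebraic closure of $\Q_\ell$ if $\ell\neq p$, and of $\mathrm B_\dR$ if $\ell=p$. Let $V$ be an $\ell$-adic representation of $G_K$, de Rham if $\ell=p$. Then $V_\Omega$ underlies the associated Weil--Deligne representation, naturally in $V$ and compatibly with tensor products \cite[Examples 5.4]{PZ}. Extend the weight of Weil numbers to a homomorphism $\Omega^\times\to\Q$. Grouping the generalized eigenspaces of a geometric Frobenius accordingly makes $V_\Omega$ an $N$-module in the following sense.

\begin{defn}
An \emph{$N$-module} is a finite-dimensional $\Q$-graded $\Omega$-vector space $V=\bigoplus V_r$ with an endomorphism $N$ of degree $-2$. We call $r$ the \emph{Frobenius degree}. The module is \emph{pure} (resp.\ \emph{subpure}) \emph{of weight $n$} if its grading is integral and $N^j\colon V_{n+j}\to V_{n-j}$ is bijective (resp.\ injective) for all $j>0$. It is \emph{mixed} if it is equipped with a finite increasing filtration $W_\bullet$ by submodules such that $\operatorname{gr}^W_n$ is pure of weight $n$.
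\end{defn}

We apply these terms to Galois representations, and often omit the subscript $\Omega$. The weight-monodromy conjecture for $\HH^n(X)$ implies that it is pure of weight $n$.

Subpurity passes to submodules and extensions. Purity passes to direct summands and extensions and, with the evident weights, to duals and tensor products. Pure modules of a fixed weight are representations of $\mathfrak{sl}_2$, so they form a semisimple category.

An integrally graded $N$-module can be viewed as a Weil--Deligne representation, with Frobenius acting on $V_r$ by $q^{r/2}$, where $q$ is the size of the residue field. Hence \cite[Theorem 2.10, Proposition 2.11, Definition 2.13]{BL} give the following. Mixed modules form an abelian tensor category, closed under filtered extensions, whose morphisms are strict. Moreover, $W_\bullet$ has a \emph{canonical splitting}, which is functorial and compatible with tensor products and with the Frobenius grading. All of this extends to increasing unions of mixed modules, which we also call mixed.

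\begin{lm}\label{lm:image}
Let $u\colon V\to V'$ be a map of $N$-modules, where $V$ is mixed of weights $\geq n$ and $V'$ is subpure of weight $n$. Then $u(V)$ is pure of weight $n$, and $V\to u(V)$ is a morphism of mixed modules.
\end{lm}

\begin{proof}
The map $N^j\colon V_{n+j}\to V_{n-j}$ is surjective for a pure module of weight $\geq n$. Hence it is surjective for $V$, and for $u(V)$. On $u(V)\subset V'$ it is also injective. The filtrations are respected because $W_{n-1}V=0$.
\end{proof}

\subsection{The criterion}

\begin{thm}\label{thm:crit}
Let $X$ be a smooth variety of dimension $d\geq2$. If $\HH^n(X)$ is pure of weight $n$ for all $n<d$, and $D^d(X)$ is subpure of weight $d$, then $\RG(X)$ is formal.
\end{thm}

\begin{proof}
By duality, $\HH^n(X)$ is pure of weight $n$ for all $n\neq d$.

\emph{Step 1. A model carrying the Frobenius grading and $N$.} Augment $\RG(X)$ by a rational point, and transfer its structure to a minimal $C_\infty$-structure on $H=\HH^{>0}(X)$; see \cite[Chapters 10 and 11]{LV}. Such a structure is a differential on the cofree conilpotent Lie coalgebra on $H[1]$. The automorphisms of this dg coalgebra preserve the filtration by word length, whose terms are finite-dimensional. They therefore form a pro-algebraic group $\mathcal G$, and $\mathcal G\to\mathrm{GL}(H)$ has pro-unipotent kernel.

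Every element of $G_K$ acts on the augmented algebra $\RG(X)$, so its action on $H$ lifts to $\mathcal G$. The image of $\mathcal G$ is closed, and hence contains the Zariski closure of the image of $G_K$. Over $\Omega$, Tannaka duality shows that this closure contains $\exp(N)$ and the cocharacter defining a multiple of the Frobenius grading. Lift the cocharacter to $\mathcal G_\Omega$. Then lift $N$ to the Lie algebra of $\mathcal G_\Omega$, and keep the component of Frobenius degree $-2$. The cobar construction now gives a cdga $\cA\simeq\RG(X)_\Omega$ with a multiplicative Frobenius grading and a derivation $N$. Both commute with $\partial$ and induce the given structures on cohomology.

\emph{Step 2. Mixed approximations.} An \emph{approximation} consists of:
\begin{itemize}
\item a Sullivan algebra $M$ generated in degrees $<d$, which is a cdga in mixed modules, with $M^i$ of weights $\geq i$;
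\item a map of cdgas $\rho\colon M\to\cA$ preserving the Frobenius grading;
\item a $\rho$-derivation $h\colon M\to\cA$, of degree $-1$ and Frobenius degree $-2$, such that
\begin{equation}\label{eq:homotopy}
N\rho-\rho N=\partial h+h\partial.
\end{equation}
\end{itemize}
Then $\HH^n(\rho)$ is a map of $N$-modules. Its image is subpure of weight $n$ for every $n$: for $n=d$ this holds because the image lies in $D^d(X)$. By Lemma~\ref{lm:image},
\begin{equation}\label{eq:mixed}
\HH^n(\rho)\text{ is a morphism of mixed modules onto a pure module of weight }n.
\end{equation}
We describe two ways to enlarge an approximation. Both sides of \eqref{eq:homotopy} are $\rho$-derivations, so it suffices to check that equation on the new generators.

(a$_n$) Let $n<d$. Choose a submodule $V\subset\HH^n(\cA)$ complementary to the image of $\HH^n(\rho)$. Adjoin $V$ in degree $n$ and weight $n$, with $\partial V=0$. Let $\rho$ choose representing cocycles, compatibly with the Frobenius grading. For $v$ in a homogeneous basis, let $h(v)$ be a homogeneous primitive of $N\rho(v)-\rho(Nv)$. This adds $V$ to $\HH^n(M)$ and does not change lower degrees.

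(b$_n$) Let $2\leq n\leq d$, and suppose that $\HH^{n-1}(\rho)$ is bijective. By \eqref{eq:mixed}, $\HH^{n-1}(M)$ has the single weight $n-1$, and $V=\ker\HH^n(\rho)$ is mixed of weights $\geq n$. Denote its operator by $N_V$. Choose representing cocycles $s\colon V\to M^n$, compatibly with the Frobenius grading and the canonical splitting. Adjoin $V$ in degree $n-1$, with its own filtration and with $\partial v=s(v)$. Extend $\rho$ so that it preserves the Frobenius grading.

It remains to define $N$ and $h$ on $V$. Let $v$ run through a basis that is homogeneous for both gradings, and let $w\geq n$ be the weight of $v$. All the elements below are chosen homogeneous for the Frobenius grading. By strictness,
\[
Ns(v)-s(N_Vv)=\partial x_v\quad\text{with }x_v\in W_wM^{n-1}.
\]
Equation \eqref{eq:homotopy}, applied to $s(v)$, shows that
\[
e_v=N\rho(v)-\rho(N_Vv+x_v)-h(s(v))\in\cA^{n-1}
\]
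is a cocycle. So $e_v=\rho(y_v)+\partial a_v$ for some cocycle $y_v\in W_{n-1}M^{n-1}$ and some $a_v\in\cA^{n-2}$. Put
\[
Nv=N_Vv+x_v+y_v,\qquad h(v)=a_v.
\]
Then $N$ commutes with $\partial$ and preserves $W_\bullet$, and \eqref{eq:homotopy} holds on $v$. The new algebra is mixed, because filtering it by word length in $V$ exhibits it as a successive extension of mixed modules. This operation kills $V\subset\HH^n(M)$ and does not change lower degrees.

\emph{Step 3. Conclusion.} Start from $M=\Omega$ and apply (a$_1$). For $n=2,\dots,d$ in turn, apply (b$_n$) countably many times, pass to the union, and then apply (a$_n$) if $n<d$. At the end, $\HH^n(\rho)$ is bijective for $n<d$ and injective for $n=d$. The canonical splitting is a multiplicative grading of $M$ by subcomplexes, and it satisfies \eqref{eq:graded} by \eqref{eq:mixed}. Lemma~\ref{lm:FM} shows that $\cA$ is formal.
\end{proof}

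\section{Spaces with projective reduction}

Projective reduction passes to products and to closed subspaces. It also passes from $X$ to $\PP(\mathcal F)$ for a coherent sheaf $\mathcal F$, because $\mathcal F$ extends to the formal model. Hence it passes to finite covers, blow-ups and resolutions, and to graphs of meromorphic maps between spaces with projective reduction. In the next two subsections, $\cX$ is a formal model of $X$ and $L$ is an ample line bundle on its special fiber.

\subsection{Families of subspaces}

\begin{lm}\label{lm:hilb}
There are countably many proper spaces $T_i$ with projective reduction, carrying flat families of closed subspaces of $X$, whose points correspond bijectively to the closed subspaces of $X$ defined over finite extensions of $K$.
\end{lm}

\begin{proof}
A power of $L$ lifts to $\cX/p^m$, so this scheme is projective. Fix a Hilbert polynomial with respect to $L$. The corresponding Hilbert schemes of the $\cX/p^m$ form a formal scheme with projective special fiber, and we take its generic fiber. For $K'/K$ finite, a closed subspace of $X_{K'}$ has a unique extension to a closed formal subscheme that is flat over $\cO_{K'}$. This gives the bijection.
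\end{proof}

Let $\mathcal S$ be a set of smooth subvarieties of $X$. We call the irreducible components of its closure in the $T_i$ the \emph{families generated by $\mathcal S$}. There are countably many of them, and members of $\mathcal S$ are dense in each. So the general member of such a family $T$ is a smooth subvariety, and it satisfies any open condition that all members of $\mathcal S$ satisfy. For instance, if $f\colon X\to B$ contracts every member of $\mathcal S$ to a point, then it contracts the general member of $T$. The image of the family in $T\times B$ then defines a meromorphic map $T\dashrightarrow B$.

\subsection{The K\"ahler class}
The sheaf $\overline\cO{}^\times$ used below is studied in \cite{He}.

\begin{pr}\label{pr:kahler}
Let $X$ be a smooth variety with projective reduction. There is a class $\omega\in\HH^2(X)_\Omega$ of Frobenius degree $2$, with $N\omega=0$, such that $\int_F\omega^r\neq0$ for every smooth subvariety $F\subset X$, where $r=\dim F$.
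\end{pr}

\begin{proof}
We work on the pro-\'etale site. The transition functions of $L$ define a torsor under $\overline\cO{}^\times=\cO^\times/(1+\cO^{\circ\circ})$. Let $\mathcal K$ be the kernel of the surjection $\varprojlim_{x\mapsto x^\ell}\cO^\times\to\overline\cO{}^\times$. It contains $\Z_\ell(1)$. The boundary of the torsor is a Galois-invariant class in $\HH^2(X_{\C_p},\mathcal K)$.

If $\ell\neq p$, then $\mathcal K=\Z_\ell(1)\times(1+\cO^{\circ\circ})$. The first projection gives $\omega\in\HH^2(X)(1)^{G_K}$.

If $\ell=p$, then $\mathcal K$ maps to $\mathcal U=1+\widehat\cO^{\flat\circ\circ}$. The logarithm gives an exact sequence $0\to\Q_p(1)\to\mathcal U\to\widehat\cO\to0$, and $x\mapsto\log[x]$ identifies $\mathcal U(\C_p)$ with $\mathrm B_{\mathrm{cris}}^{+,\varphi=p}$. The primitive comparison theorem \cite[Theorem 5.1]{Sch} and the five lemma give
\[
\HH^2(X_{\C_p},\mathcal U)=\HH^2(X)\otimes\mathrm B_{\mathrm{cris}}^{+,\varphi=p}.
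\]
So we obtain $\omega\in D_{\mathrm{cris}}(\HH^2(X))^{\varphi=p}$. In both cases $\omega$ has Frobenius degree $2$ and $N\omega=0$.

To compute $\omega^r$, we use cohomology over $\C_p$ with coefficients in the sheaf of rings $\mathcal R=\Z_\ell$ if $\ell\neq p$, and $\mathcal R=\mathbb B_\dR^+$ if $\ell=p$. In the second case $\HH^*(F,\mathcal R)=\HH^*(F)\otimes\mathrm B_\dR^+$ by \cite[Theorem 8.4]{Sch}. After fixing a generator of $\Z_\ell(1)$, our construction is a map $\overline\cO{}^\times\to\mathcal R[1]$ which is compatible with the Kummer map $\cO^\times\to\Z_\ell(1)[1]$.

We may assume $r>0$. Let $\mathcal F\subset\cX$ be the closure of $F$. Replace $L$ by a power, which rescales $\omega$, and choose sections $s_1,\dots,s_r$ of $L$ on the special fiber of $\mathcal F$ whose common zero set $\Sigma$ is finite. It is non-empty because $L$ is ample. Let $\operatorname{Spf}R\subset\mathcal F$ be an affine neighborhood of $\Sigma$ on which $L$ is trivial. Let $V$ be its generic fiber, and lift $s_i$ to $g_i\in R$. The completion of $R$ along $\Sigma$ is reduced, of pure dimension $r+1$, and finite over $\cO_K[[g_1,\dots,g_r]]$. So it defines a surjective and generically \'etale cover. After adding to the $g_i$ suitable constants from the maximal ideal of $\cO_K$, the divisors $g_i=0$ meet transversally in a finite non-empty set $P\subset V$.

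Let $U_i\subset F$ be the generic fiber of the formal open subscheme $s_i\neq0$, and put $U=\bigcup U_i$, so that $F=U\cup V$. The section $s_i$ trivializes the torsor on $U_i$, and thus lifts $\omega$ to $\HH^2(F,U_i;\mathcal R)$. On $(V,V\cap U_i)$ this lift is the image of the class of the divisor $g_i=0$. By excision, the product of the lifts in
\[
\HH^{2r}(F,U;\mathcal R)=\HH^{2r}(V,V\cap U;\mathcal R)
\]
is the image of the cycle class of $P$. Hence $\omega^r|_F$ is the class of $P$, which has non-zero trace.
\end{proof}

\begin{cor}\label{cor:inj}
If $f\colon X\to B$ is a surjection of smooth varieties and $X$ has projective reduction, then $f^*\colon\HH^*(B)\to\HH^*(X)$ is injective.
\end{cor}

\begin{proof}
Let $r$ be the relative dimension. The product of $\omega^r$ with the pullback of the class of a general point is represented by a non-empty set of points of the fiber, up to a non-zero factor. So $f^*$ is injective in the top degree of $B$, and hence in all degrees by duality.
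\end{proof}

\subsection{Abeloids}
We refer to \cite[Chapters 6 and 7]{Lu} for the uniformization and duality of abeloids. Duality and Stein factorization provide the quotient $A/G$ by an abeloid subgroup. Every finite \'etale cover of an abeloid is geometrically split by multiplication by some $n$ \cite[Appendix A]{BCH}.

\begin{lm}\label{lm:abeloid}
An abeloid $A$ over $K$ has projective reduction after a finite extension of $K$, and $\HH^n(A)=\bigwedge^n\HH^1(A)$ is pure of weight $n$.
\end{lm}

\begin{proof}
Isogenous abeloids are finite over each other, so we may change $A$ by isogenies. Write $A=E/\Gamma$. Here $\mathcal E$ is a formal extension of a formal abelian scheme $\mathcal B$ by a split formal torus of rank $r$, the group $E$ is its pushout to $\Gm^r$, and $\Gamma$ is a lattice of rank $r$. Since the residue field is finite, we may assume that the special fiber of $\mathcal E$ is a split extension. We may also assume that $\Gamma$ has a basis $u_i\varpi^{me_i}$, where $m\geq3$, $\varpi$ is a uniformizer, the $e_i$ are the standard cocharacters, and $u_i\in\mathcal E(\cO_K)$ reduces to the identity. Use the model of $\Gm^{\mathrm{an}}$ whose special fiber is an infinite chain of lines. The resulting model of $A$ has as special fiber the product of that of $\mathcal B$ with $r$ copies of an $m$-gon. This is projective.

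The Tate module $V_\ell A$ has graded pieces $\Q_\ell(1)^r$, $V_\ell\mathcal B$ and $\Gamma\otimes\Q_\ell$, of Frobenius degrees $-2$, $-1$ and $0$. The Kummer classes of the $u_i$ are unramified if $\ell\neq p$ and crystalline if $\ell=p$. So $N$ is computed from the Kummer class of $\varpi^m$, as in \cite{Ra}, and maps the last piece isomorphically onto the first. Thus $\HH^1(A)$ is pure of weight $1$ and has dimension $2\dim A$. The Hopf algebra $\HH^*(A)$ is then its exterior algebra, as for abelian varieties.
\end{proof}

\begin{pr}[Li, Hansen--Li]\label{pr:alb}
For a smooth variety $X$ with projective reduction, the Albanese map $X\to A$ is bijective on $\HH^1$. In particular, $\HH^1(X)$ is pure of weight $1$.
\end{pr}

\begin{proof}
By \cite[Theorem 1.1]{Li}, $\Pic^0_X$ is an abeloid. The Albanese variety $A$ is its dual, and $\HH^1(A)\to\HH^1(X)$ is injective \cite[\S4]{HL}. Since $\HH^1(X)(1)=V_\ell\Pic_X$, it remains to see that the torsion line bundles lie in finitely many components of $\Pic_X$. Li attaches to a line bundle the Hilbert polynomial of the reduction of any flat formal extension. His proof shows, by Langton's theorem and the boundedness of semistable sheaves, that the line bundles with a given polynomial form a quasi-compact family. The polynomial of $\mathcal L^k$ depends polynomially on $k$, as one sees on a blow-up of $\cX$ to which $\mathcal L$ extends. If $\mathcal L$ is torsion, this dependence is periodic, and hence constant. So all torsion line bundles have the polynomial of $\cO_X$.
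\end{proof}

\begin{lm}\label{lm:factor}
Let $\pi\colon Y'\to Y$ be a modification of smooth varieties. A morphism from $Y'$ to a variety factors through $Y$ if it contracts the fibers of $\pi$. Every morphism from $Y'$ to an abeloid does so.
\end{lm}

\begin{proof}
For the first claim, the image of $Y'$ in the product of $Y$ and the target is finite and bimeromorphic over $Y$, hence isomorphic to it. For the second, every $1$-form on $Y'$ comes from $Y$, by extension across codimension $2$. So the invariant forms of the abeloid vanish along the fibers of $\pi$, and these fibers are connected.
\end{proof}

\subsection{Standard varieties}

\begin{defn}
A \emph{standard variety} is a fiber product $Z=W\times_{A/G}A$, where $G\subset A$ are abeloids and $W$ is a smooth projective variety with a morphism to $A/G$.
\end{defn}

Such a $Z$ is smooth and has projective reduction. The map $\HH^1(A)\to\HH^1(G)$ is surjective, so the Leray--Hirsch argument gives an equivalence of algebras
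\begin{equation}\label{eq:LH}
\RG(Z)\simeq\RG(W)\otimes\textstyle\bigwedge\HH^1(G).
\end{equation}
Hence $\RG(Z)$ is formal by \cite{DGMS}. Moreover, the Leray filtration on $\HH^n(Z)$ is Galois-stable, with graded pieces $\HH^i(W)\otimes\HH^{n-i}(G)$.

The next two results adapt theorems of Ueno \cite{Ue1} and Kawamata \cite{Ka} on complex tori. Call a subvariety of an abeloid \emph{algebraic} if it is the image of a smooth projective variety. By taking hyperplane sections, one can make the map generically finite.

\begin{lm}\label{lm:ueno}
Every subvariety $V$ of an abeloid $A$ is stable under an abeloid subgroup $G$ such that $V/G$ is algebraic and no divisor of $V$ surjects onto $V/G$.
\end{lm}

\begin{proof}
\emph{Step 1. If $\Stab(V)$ is finite, then $V$ is algebraic.} Send a smooth point $v$ to the $n$-jet of $V-v$ at the origin. This is a meromorphic map $\gamma_n$ to a Grassmannian: it is defined by the sheaf of principal parts of order $n$, which is a coherent quotient of $\cO_V\otimes\cO_{A,0}/\mathfrak m^{n+1}$. In an affinoid neighborhood of a smooth point $v$, the fibers of the $\gamma_n$ through $v$ decrease, so they stabilize. If $v'$ lies in all of them, then $V-v'$ and $V-v$ have the same formal germ, and so they coincide. The stable fiber is therefore finite, and $\gamma_n$ is generically finite for large $n$. By Stein factorization and GAGA, $V$ is bimeromorphic to a smooth projective variety. That variety maps onto $V$ by Lemma~\ref{lm:factor}.

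\emph{Step 2.} By Step 1, $V/\Stab(V)^0$ is algebraic. Among the abeloid subgroups $G\subset\Stab(V)$ with $V/G$ algebraic, choose one of minimal dimension. Suppose that an irreducible divisor $\Delta\subset V$ surjects onto $V/G$. Then $G'=(\Stab(\Delta)\cap G)^0$ is smaller than $G$. We get a contradiction by showing that $V/G'$ is algebraic. Dividing by $G'$, we may assume that $\Stab(\Delta)\cap G$ is finite.

The map $\Delta\to\Delta/\Stab(\Delta)^0\times V/G$ is finite and both factors are algebraic. So $\Delta$ is algebraic by GAGA. Next, $G$ contains an irreducible curve $\Gamma$ through the origin. Indeed, if $\dim G=1$, take $G$ itself. Otherwise the fibers of $\Delta\to V/G$ have positive dimension and are images of projective schemes, so we may translate a curve lying in one of them. The irreducible closed set $\Delta+\Gamma$ strictly contains $\Delta$, so it equals $V$. As proper curves are projective, $V$ is algebraic.
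\end{proof}

\begin{pr}\label{pr:kawamata}
Let $X$ be a variety with a generically finite morphism to $A\times\PP^m$, where $A$ is an abeloid. Then there are a standard variety $Z$, a morphism $Z\to A\times\PP^m$, and a dominant generically finite meromorphic map $Z\dashrightarrow X$ over $A\times\PP^m$.
\end{pr}

\begin{proof}
Let $V\subset A$ be the image of $X$, and take $G$ as in Lemma~\ref{lm:ueno}. A general linear projection gives a dominant generically finite meromorphic map $X\dashrightarrow V\times\PP^k$. Choose a generically finite surjection $W_0\to V/G$ with $W_0$ smooth and projective. Put $W_1=W_0\times\PP^k$ and $Z_1=W_1\times_{A/G}A$. No divisor of $Z_1$ surjects onto $W_1$, since its slice over a general point of $\PP^k$ would give a divisor of $V$ surjecting onto $V/G$.

Replacing $X$ by a generically finite cover, we may assume that it maps generically finitely onto $Z_1$. Let $X_1\to Z_1$ be the normal finite cover bimeromorphic to $X$. By purity of the branch locus, it is \'etale over the preimage of a dense open set $W_1^\circ\subset W_1$.

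Pull $X_1\to Z_1$ back along multiplication by $n$ on $A$. A component of the pullback of $Z_1$ has the form $W_2\times_{A/G}A$, with $W_2$ finite \'etale over $W_1$. On the fibers, its map to $Z_1$ is multiplication by $n$ on $G$. Choose $n$ so that the cover becomes split on a fiber over some point of $W_1^\circ$. Let $X_2$ be a component of the pulled-back cover, with Stein factorization $X_2\to W_3\to W_2$. Then $W_3$ is projective. Over $W_1^\circ$, the map $X_2\to W_3\times_{A/G}A$ is finite \'etale, and it has degree one on a fiber. So it is bimeromorphic. Let $W$ be a resolution of $W_3$, and put $Z=W\times_{A/G}A$.

We have obtained $Z\dashrightarrow X$ over $A$. No divisor of $Z$ surjects onto $W$, because $Z\to Z_1$ is finite over a dense open subset of $W_1$. So every divisor of $Z$ is pulled back from $W$, and hence so is every meromorphic function. After blowing up $W$, the map $Z\dashrightarrow\PP^m$ is therefore a morphism.
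\end{proof}

\begin{cor}\label{cor:finite}
If a smooth variety $X$ is finite over $A\times\PP^m$, then $\RG(X)$ is formal.
\end{cor}

\begin{proof}
By finiteness and Lemma~\ref{lm:factor}, the map $Z\dashrightarrow X$ is a morphism, and it has non-zero degree. By duality, $\RG(X)\to\RG(Z)$ has a retraction of $\RG(X)$-modules. Formality descends along maps with such a retraction \cite[Theorem B and \S4.2]{MSZ}, and $\RG(Z)$ is formal by \eqref{eq:LH}.
\end{proof}

\section{Formality for threefolds}\label{sec:three}

\subsection{Good threefolds}
In this section a \emph{threefold} is a smooth variety of dimension $3$ with projective reduction. Its $\HH^1$ is pure by Proposition~\ref{pr:alb}.

\begin{defn}
A threefold $X$ is \emph{good} if $\HH^2(X)$ is pure of weight $2$ and $D^3(X)$ is subpure of weight $3$.
\end{defn}

Good threefolds are formal by Theorem~\ref{thm:crit}. If $X'\to X$ is a surjection of threefolds and $X'$ is good, then $X$ is good: $\HH^*(X)$ is a direct summand of $\HH^*(X')$, and $D^3$ is functorial.

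\begin{lm}\label{lm:standard}
A standard threefold $Z=W\times_{A/G}A$ is good.
\end{lm}

\begin{proof}
The weight-monodromy conjecture holds for smooth projective varieties of dimension $\leq2$. Alterations \cite{dJ} reduce this to the semistable case, which is \cite{RZ} for $\ell\neq p$, and \cite{Mok,Na} together with the semistable comparison theorem for $\ell=p$. If $G\neq0$, then $\dim W\leq2$, and the Leray filtration shows that every $\HH^n(Z)$ is pure of weight $n$.

If $G=0$, then $Z$ is projective. By the Lefschetz theorems, $\HH^2(Z)$ is a direct summand of $\HH^2$ of a hyperplane section, so it is pure. As $Z$ is formal, $D^3(Z)$ is the image of the cup product $\HH^1(Z)\otimes\HH^2(Z)\to\HH^3(Z)$. This map realizes a morphism in Andr\'e's category of motives over $K$, which is abelian and semisimple \cite[Th\'eor\`eme 0.4]{An}. So $D^3(Z)$ is isomorphic to a direct summand of the Galois representation $\HH^1(Z)\otimes\HH^2(Z)$, and it is pure of weight $3$.
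\end{proof}

\begin{lm}\label{lm:transfer}
Let $X$ and $J$ be threefolds with $J$ good, and let $E\subsetneq X$ be closed. Suppose that for $n=3,4$ there are maps of $N$-modules
\[
\HH^n(X)_\Omega\xrightarrow{\ \Psi\ }\HH^n(J)_\Omega\xrightarrow{\ \Phi\ }\HH^n(X)_\Omega
\]
such that $\Psi(D^3(X))\subset D^3(J)$, and such that $\Phi\Psi$ restricts to an automorphism of the kernel of $\HH^n(X)_\Omega\to\HH^n(E)_\Omega$. Then $X$ is good.
\end{lm}

\begin{proof}
Let $I^n$ be the image of $\HH^n(X)$ in $\HH^n(E)$. Let $\widetilde E$ be the disjoint union of resolutions of the two-dimensional components of $E$. The map $\widetilde E\to E$ is an isomorphism outside a closed set of dimension $\leq1$, whose preimage $\Gamma$ also has dimension $\leq1$. So for $n=3,4$ there is an exact sequence
\[
\HH^{n-1}(\Gamma)\to\HH^n(E)\to\HH^n(\widetilde E).
\]
Thus $I^4$ is concentrated in Frobenius degree $4$. The group $\HH^2(\Gamma)$ is concentrated in Frobenius degree $2$, and $\HH^3(\widetilde E)$ is pure of weight $3$ by Proposition~\ref{pr:alb} and duality. Hence $I^3$ is subpure of weight $3$.

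The space $D^3(X)$ embeds in $D^3(J)\oplus I^3$, so it is subpure. Next, decompose $\HH^4(X)$ into the parts on which $\Phi\Psi$ is invertible and nilpotent. The first is a direct summand of $\HH^4(J)$, and the second embeds in $I^4$. Both are pure of weight $4$, so $\HH^2(X)$ is pure by duality.
\end{proof}

\begin{cor}\label{cor:genfin}
A threefold $X$ with a generically finite morphism to $A\times\PP^m$ is good.
\end{cor}

\begin{proof}
Resolve the graph of the map in Proposition~\ref{pr:kawamata}. This gives a threefold $X'$ that surjects onto $X$, and a modification $\pi\colon X'\to Z$ with $Z$ standard. The map $\pi^*$ is injective. It is surjective on $\HH^1$, because the Albanese map of $X'$ factors through $Z$ by Lemma~\ref{lm:factor}.

The Gysin map $\pi_*$, being the Poincar\'e dual of $\pi^*$, comes from a map of $\RG(Z)$-modules. By Lemma~\ref{lm:D3} it sends $D^3(X')$ into $D^3(Z)$. Let $E$ be the exceptional locus. A class vanishing on $E$ comes from the compactly supported cohomology of $X'\setminus E$, and hence from $Z$, so it is fixed by $\pi^*\pi_*$. Lemmas~\ref{lm:standard} and~\ref{lm:transfer} show that $X'$ is good, and therefore $X$ is good.
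\end{proof}

\subsection{Fibrations with projective fibers}

\begin{pr}\label{pr:fibration}
Let $f\colon X\to B$ be a surjection with connected fibers from a threefold to a smooth variety with projective reduction. Suppose that the Albanese map of $X$ factors through $f$. Suppose also that the points $b$ for which $X_b$ is projective do not lie in a countable union of proper closed subsets of $B$. Then there is a threefold $J$ with a generically finite morphism to some $B\times\PP^m$, surjective onto $B$, such that $X$ is good if $J$ is good.
\end{pr}

\begin{proof}
\emph{Step 1. A family of embeddings.} Let $\mathcal S$ be the set of graphs in $X\times\PP^m$ of closed immersions $X_b\hookrightarrow\PP^m$, where $b$ runs over the points above which $f$ is smooth. As $m$ varies, these graphs generate countably many families $T$, each with a meromorphic map to $B$. By hypothesis, one of these maps is dominant, and we fix that family.

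Being a closed immersion is an open condition in proper families. So for $t$ in a dense open set $T^\circ$, the member of the family embeds both in $\PP^m$ and in a smooth fiber $X_b$. It equals that fiber for dimension reasons. Thus it is the graph of a closed immersion $\iota_t\colon X_b\hookrightarrow\PP^m$. The images of the $\iota_t$ define a meromorphic map from $T$ to a projective Hilbert scheme $\mathcal H$ of $\PP^m$. After modifying $T$, we have a morphism $T\to B\times\mathcal H$. Let $B'$ be its image.

We may assume that $B'\to B$ is generically finite. Indeed, choose $t\in T^\circ$ at which $T\to B'$ and $B'\to B$ are smooth. Cut by hyperplane sections of $\mathcal H$ that pass through the image of $t$ and are transversal to the fiber of $B'\to B$, and keep the components through $t$. After Stein factorization and resolution, we obtain surjections of smooth varieties with projective reduction
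\[
T\to B'\to B,
\]
together with a map $B'\to\mathcal H$. The first surjection has connected general fiber, say of dimension $r$, and the second is generically finite, say of degree $\delta$.

Pull the universal family over $\mathcal H$ back to $B'$, and let $J$ be a resolution of the component that dominates $B'$. It is a threefold, and $J\to B\times\PP^m$ is generically finite. Shrink $T^\circ$ so that $\iota_t$ is an isomorphism $X_b\to J_{b'}$ whenever $t\in T^\circ$ lies over $b'\in B'$ and $b\in B$. The graphs of these isomorphisms form a dense open subset of a subvariety of $T\times X\times J$. Let $Y$ be a resolution of this subvariety which is an isomorphism over $T^\circ$. Denote its projections by $\tau\colon Y\to T$, $\mu\colon Y\to X$ and $\nu\colon Y\to J$. All three are maps over $B$.

\emph{Step 2. The correspondence.} Let $\omega$ be a class on $T$ as in Proposition~\ref{pr:kahler}, and put $\eta=\tau^*\omega^r$. Define
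\[
\Psi(x)=\nu_*(\eta\cup\mu^*x),\qquad\Phi(y)=\mu_*(\eta\cup\nu^*y).
\]
These maps preserve the cohomological degree. They are maps of $N$-modules, because $N\eta=0$ and the Frobenius degree of $\eta$ cancels the Tate twist in the Gysin maps.

Write $\eta$ as an $\Omega$-linear combination of classes with coefficients in $\Q_\ell$. This expresses $\Psi$ as a linear combination of maps of $\RG(B)$-modules. The map $f^*$ is injective by Corollary~\ref{cor:inj}, and it is surjective on $\HH^1$ by Proposition~\ref{pr:alb}. Lemma~\ref{lm:D3} gives $\Psi(D^3(X))\subset D^3(J)$.

\emph{Step 3. Its effect on general fibers.} Choose a dense open set $B^\circ\subset B$ over which $X$, $J$, $Y$, $T$ and $B'$ are smooth, and over which every fiber $T_{b'}$ meets $T^\circ$. Put $X^\circ=f^{-1}(B^\circ)$ and $E=X\setminus X^\circ$. Over $B^\circ$, relative Poincar\'e duality lets us define $\Psi$ and $\Phi$ by the same formulas, as $\Omega$-linear combinations of maps between the derived direct images of $\Q_\ell$ from $X$ and from $J$. Since traces are compatible with composition, the induced maps on compactly supported cohomology are compatible with those of Step 2.

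We compute them on the stalks at $b\in B^\circ$. The number $e=\int_{T_{b'}}\omega^r$ is non-zero. It does not depend on the point $b'$, because the preimage of $B^\circ$ in $B'$ is connected. Choose $t\in T^\circ\cap T_{b'}$. On $Y_{b'}$, the class $\eta$ is $e$ times the pullback of the class of $t$, and $Y_t$ is the graph of $\iota_t$. So for $x\in\HH^*(X_b)$ and $y\in\HH^*(J_{b'})$,
\[
\int_{Y_{b'}}\eta\cup\mu^*x\cup\nu^*y=e\int_{X_b}x\cup\iota_t^*y.
\]
Thus the components of $\Psi$ and $\Phi$ at $b'$ are $e(\iota_t^*)^{-1}$ and $e\iota_t^*$. Summing over the points $b'$ above $b$, we find that $\Phi\Psi$ acts as the scalar $\delta e^2\neq0$ on each local system $\mathrm R^jf_*\Q_\ell|_{B^\circ}$.

By the Leray spectral sequence, $\Phi\Psi-\delta e^2$ is nilpotent on $\HH^n_c(X^\circ)_\Omega$. It is therefore nilpotent on the image of this group in $\HH^n(X)_\Omega$, which is the kernel of restriction to $E$. Lemma~\ref{lm:transfer} completes the proof.
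\end{proof}

\subsection{Proof of the main theorem}
We use the rigid-analytic form of two theorems of Kodaira, for which see \cite{Ue2}. A smooth proper surface of algebraic dimension $2$ is projective. One of algebraic dimension $1$ has a fibration over a curve such that every irreducible curve on the surface lies in a fiber.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X\to A$ be the Albanese map, and let $\alpha$ be the dimension of its image. If $\alpha=0$, then $\HH^1(X)=0$ and Corollary~\ref{cor:b1} applies. Assume $\alpha>0$. We show that $X$ is good, which suffices by Theorem~\ref{thm:crit}. We may replace $X$ by any threefold that is a modification of it. By Lemma~\ref{lm:factor}, this does not change the Albanese variety. When $\alpha=1$, let $X\to C$ be the Stein factorization of the Albanese map.

\emph{Case 1: $\alpha=3$.} Apply Corollary~\ref{cor:genfin}.

\emph{Case 2: $\alpha=2$.} Let $B$ be a resolution of the Stein factorization of $X\to A$. It has projective reduction by Lemma~\ref{lm:abeloid}. After a modification, $X$ is fibered in curves over $B$. Proposition~\ref{pr:fibration} gives a threefold $J$ that is generically finite over $A\times\PP^m$. It is good by Corollary~\ref{cor:genfin}, and so $X$ is good.

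\emph{Case 3: $\alpha=1$ and $X$ has algebraic dimension $\geq2$.} Some meromorphic function is non-constant on the general fiber of $X\to C$. After a modification, it defines a surjection $X\to C\times\PP^1$. Let $B$ be a resolution of its Stein factorization, and modify $X$ so that it maps to $B$. Then $B$ is projective, so the threefold $J$ given by Proposition~\ref{pr:fibration} is generically finite over a projective space. It is good by Corollary~\ref{cor:genfin}, and so $X$ is good.

Cases 1--3 show in particular that
\begin{equation}\label{eq:a2}
\text{every threefold with $\HH^1\neq0$ and algebraic dimension $\geq2$ is good.}
\end{equation}

\emph{Case 4: $\alpha=1$ and uncountably many fibers of $X\to C$ are projective.} Apply Proposition~\ref{pr:fibration} with $B=C$, and then Corollary~\ref{cor:genfin}.

\emph{Case 5: $\alpha=1$ and uncountably many smooth fibers $X_c$ have algebraic dimension $1$.} Each such $X_c$ is fibered over a curve. Let $\mathcal S$ be the set of smooth fibers of all these fibrations. A point on a member of $\mathcal S$ lies on no other irreducible curve contracted by $X\to C$. The union of the members of $\mathcal S$ is not contained in countably many proper closed subsets of $X$, since each such subset contains only finitely many of the $X_c$. So one of the families generated by $\mathcal S$ covers $X$. Let $B$ be its base.

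The general member of this family is a smooth irreducible curve contracted by $X\to C$. Distinct points of $B$ give distinct curves, by Lemma~\ref{lm:hilb}. Through each point of a dense subset of $X$ there passes at most one such curve. Hence the total space of the family is a modification of $X$. After resolving $B$, the map $B\dashrightarrow C$ and the total space, we may assume that $X\to C$ factors through a fibration in curves $X\to B$.

Proposition~\ref{pr:fibration} gives a threefold $J$ that is generically finite over $B\times\PP^m$ and surjects onto $B$. It surjects onto $C$, so $\HH^1(J)\neq0$. The general fiber of $J\to B$ is not contracted in $\PP^m$, so the image of $J$ in $C\times\PP^m$ has dimension $\geq2$. By \eqref{eq:a2}, $J$ is good, and hence $X$ is good.

Under hypothesis (1) of the theorem, Case 1 or Case 2 applies. Under hypothesis (2), Case 4 or Case 5 applies.
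\end{proof}

\begin{thebibliography}{DGMS}

\bibitem[An]{An} Y. Andr\'e, \emph{Pour une th\'eorie inconditionnelle des motifs}, Publ. Math. IH\'ES 83 (1996).

\bibitem[BCH]{BCH} R. Bellovin, H. Cai, S. Howe, T. He, \emph{Characterizing perfectoid covers of abelian varieties}, arXiv:2501.03974.

\bibitem[BL]{BL} L. A. Betts, D. Litt, \emph{Semisimplicity of the Frobenius action on $\pi_1$}, arXiv:1912.02167.

\bibitem[BH]{BH} B. Bhatt, D. Hansen, \emph{The six functors for Zariski-constructible sheaves in rigid geometry}, Compos. Math. 158 (2022).

\bibitem[Ca]{Ca} F. Campana, \emph{Isotrivialit\'e de certaines familles k\"ahl\'eriennes de vari\'et\'es non projectives}, Math. Z. 252 (2006).

\bibitem[dJ]{dJ} A. J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996).

\bibitem[DGMS]{DGMS} P. Deligne, P. Griffiths, J. Morgan, D. Sullivan, \emph{Real homotopy theory of K\"ahler manifolds}, Invent. Math. 29 (1975).

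\bibitem[FM]{FM} M. Fern\'andez, V. Mu\~noz, \emph{Formality of Donaldson submanifolds}, Math. Z. 250 (2005).

\bibitem[Fu]{Fu} A. Fujiki, \emph{On the structure of compact complex manifolds in $\mathcal C$}, Adv. Stud. Pure Math. 1 (1983).

\bibitem[HL]{HL} D. Hansen, S. Li, \emph{Line bundles on rigid varieties and Hodge symmetry}, Math. Z. 296 (2020).

\bibitem[HZ]{HZ} D. Hansen, B. Zavyalov, \emph{Arithmetic properties of $\ell$-adic \'etale cohomology and nearby cycles of rigid analytic spaces}, arXiv:2301.01800.

\bibitem[He]{He} B. Heuer, \emph{Line bundles on rigid spaces in the $v$-topology}, Forum Math. Sigma 10 (2022).

\bibitem[Hu]{Hu} R. Huber, \emph{\'Etale cohomology of rigid analytic varieties and adic spaces}, Vieweg, 1996.

\bibitem[Ka]{Ka} Y. Kawamata, \emph{Characterization of abelian varieties}, Compos. Math. 43 (1981).

\bibitem[Li]{Li} S. Li, \emph{On rigid varieties with projective reduction}, J. Algebraic Geom. 29 (2020).

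\bibitem[LRZ]{LRZ} S. Li, E. Reinecke, B. Zavyalov, \emph{Relative Poincar\'e duality in nonarchimedean geometry}, arXiv:2410.08200.

\bibitem[LV]{LV} J.-L. Loday, B. Vallette, \emph{Algebraic operads}, Springer, 2012.

\bibitem[Lu]{Lu} W. L\"utkebohmert, \emph{Rigid geometry of curves and their Jacobians}, Springer, 2016.

\bibitem[MSZ]{MSZ} A. Milivojevi\'c, J. Stelzig, L. Zoller, \emph{Formality is preserved under domination}, arXiv:2306.12364.

\bibitem[Mok]{Mok} A. Mokrane, \emph{La suite spectrale des poids en cohomologie de Hyodo--Kato}, Duke Math. J. 72 (1993).

\bibitem[Mor]{Mor} J. Morgan, \emph{The algebraic topology of smooth algebraic varieties}, Publ. Math. IH\'ES 48 (1978).

\bibitem[Na]{Na} Y. Nakkajima, \emph{Signs in weight spectral sequences, monodromy-weight conjectures, log Hodge symmetry and degenerations of surfaces}, Rend. Semin. Mat. Univ. Padova 116 (2006).

\bibitem[PS]{PS} S. Papadima, A. Suciu, \emph{Algebraic monodromy and obstructions to formality}, Forum Math. 22 (2010).

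\bibitem[PZ]{PZ} A. Petrov, B. Zavyalov, \emph{Formality for rigid-analytic spaces satisfying the weight-monodromy conjecture}, arXiv:2607.14517.

\bibitem[RZ]{RZ} M. Rapoport, Th. Zink, \emph{\"Uber die lokale Zetafunktion von Shimuravariet\"aten. Monodromiefiltration und verschwindende Zyklen in ungleicher Charakteristik}, Invent. Math. 68 (1982).

\bibitem[Ra]{Ra} M. Raynaud, \emph{1-motifs et monodromie g\'eom\'etrique}, Ast\'erisque 223 (1994).

\bibitem[Sch]{Sch} P. Scholze, \emph{$p$-adic Hodge theory for rigid-analytic varieties}, Forum Math. Pi 1 (2013).

\bibitem[Su]{Su} D. Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. IH\'ES 47 (1977).

\bibitem[Te]{Te} M. Temkin, \emph{Functorial desingularization of quasi-excellent schemes in characteristic zero: the nonembedded case}, Duke Math. J. 161 (2012).

\bibitem[Ue1]{Ue1} K. Ueno, \emph{Classification theory of algebraic varieties and compact complex spaces}, Lecture Notes in Math. 439, Springer, 1975.

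\bibitem[Ue2]{Ue2} K. Ueno, \emph{Compact rigid analytic spaces with special regard to surfaces}, Adv. Stud. Pure Math. 10 (1987).

\end{thebibliography}

\end{document}
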